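\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\pf{pf}
\DeclareMathOperator\re{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}

\title{Centro-affine hypersurfaces with parallel cubic form via parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hildebrand, non-degenerate centro-affine hypersurfaces with parallel cubic form correspond to real unital Jordan algebras with a non-degenerate trace form. Each such hypersurface extends to a complete symmetric one, whose conic hull is the component of the unit in the set of invertible elements. We give a short proof of this theorem and of its converse, in every signature and without assuming semi-simplicity. The Gauss formula is read as a multiplication table. The Jordan identity then follows from the flatness of the ambient space, and the hypersurface is recovered from one linear ordinary differential equation. The proof needs neither a partial differential equation nor any theorem on Jordan algebras. Together with the list of simple Jordan algebras, it yields the classification of the proper affine hyperspheres with parallel cubic form.
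\end{abstract}

\section{Introduction}

A non-degenerate centro-affine hypersurface carries an induced connection $\nabla$, a pseudo-metric $h$ with Levi-Civita connection $\hat\nabla$, and a cubic form $C=\nabla h$. We say that the cubic form is {\sl parallel} if $\hat\nabla C=0$.

For Blaschke immersions the analogous condition forces the hypersurface to be an affine hypersphere \cite{BNS}, and the proper hyperspheres fall within the centro-affine theory. The locally strongly convex solutions were classified in \cite{HLV} in the Blaschke case and in \cite{CHM} in the centro-affine case. For metrics of arbitrary signature, Hildebrand \cite{H} proved that the centro-affine hypersurfaces with parallel cubic form are exactly the integral hypersurfaces of the 1-forms $u\mapsto-\gamma(u,x^{-1})$. Here $x^{-1}$ is the inverse in a real Jordan algebra with unit $e$, and $\gamma$ is a non-degenerate trace form with $\gamma(e,e)=-1$. He determined the global structure of these hypersurfaces, identified the hyperspheres among them with the level surfaces in Koecher's $\omega$-domains, and derived a classification.

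The proof in \cite{H} passes to a potential on the cone over the hypersurface and turns $\hat\nabla C=0$ into a fourth order PDE. The Jordan identity is extracted from the symmetry of the fifth derivatives. The PDE is then verified on the algebraic model, and the hypersurface is matched with the model by third order contact and continuation. The global assertions draw on Koecher's theory \cite{Koecher}, including the fundamental formula, the derivative of the inverse, and a transitivity theorem whose proof has to be carried over to algebras that are not semi-simple. The companion papers \cite{H2},\cite{H3} start from the same PDE. A second approach, for hyperspheres only, is due to X.~Li \cite{Li}, who follows Naitoh's work on totally real parallel submanifolds \cite{Naitoh}. It first presents the hypersurface as an abstract simply connected symmetric space, and it relies on the theory of symmetric pairs and on the uniqueness theorem of equiaffine geometry. A related correspondence for projectively flat symmetric spaces can be found in \cite{MS}.

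In this paper we prove Hildebrand's theorem (Theorem \ref{main}), its converse (Theorem \ref{converse}), and the specialization to hyperspheres (Theorem \ref{spheres}) without this machinery. At each point of the hypersurface, the Gauss formula defines a commutative multiplication on $\R^n$. The flat connection splits as $D_X=\hat D_X+L_X$, where $\hat D$ is metric and $L_X$ is multiplication by $X$. The cubic form is parallel exactly when the multiplication is. In that case flatness of $D$ gives the Jordan identity, and the parallel transport $g(t)\in GL(n,\R)$ of $\hat D$ along a path obeys
\[ \dot g=gL_{u(t)}, \]
where $L_{u(t)}$ is taken in the fixed algebra at the initial point. Read in one direction, this equation places the whole hypersurface in an orbit of a linear group, so that no local uniqueness or continuation argument is required. Read in the other direction, it shows that the orbit has parallel cubic form and is complete.

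The theorems are those of \cite{H}, and only the proof is offered as new. Several of its ingredients are known. The multiplication and the Lie algebra used below appear, up to normalization and inessential changes, in \cite{H} and \cite{Li}, and \cite{Li} also constructs the hyperspheres as orbits. Lemma \ref{jordan} is a form of the algebraic step in the Koecher--Vinberg theorem \cite[Section III.3]{FK}. It rests on the curvature symmetries of the associator, for which see \cite{Fox}. Identity \eqref{triple} is the usual Jordan triple identity. The idea of realizing parallel transport by ambient transformations comes from the theory of parallel submanifolds \cite{Str},\cite{Esch}. We prove all of these ingredients in the form in which we need them.

Section \ref{sec_desc} attaches a field of algebras to an arbitrary non-degenerate centro-affine immersion. Section \ref{sec_alg} contains two algebraic lemmas, and Section \ref{sec_corr} the proofs of the main results. Up to and including Theorem \ref{main} we use only the basic equations of hypersurface theory and elementary facts on Lie groups and foliations. Textbook facts on semi-simple Jordan algebras enter afterwards and are stated where they are used. In Section \ref{sec_class} we deduce the classification.

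\section{Centro-affine immersions as fields of algebras} \label{sec_desc}

In this section we rewrite the Gauss formula in algebraic terms. Throughout, $n\geq2$, all maps are smooth, and $\R_{++}$ is the group of positive reals.

\begin{definition}
A {\sl normalized algebra} is a pair $(J,\gamma)$, where $J=(\R^n,\bullet)$ is a commutative, not necessarily associative algebra with unit $e$, and $\gamma$ is a non-degenerate symmetric bilinear form such that
\[ \gamma(u\bullet v,w)=\gamma(u,v\bullet w)\quad(u,v,w\in J),\qquad \gamma(e,e)=-1. \]
A symmetric form with the first property is called a {\sl trace form}. We write $L_u$ for multiplication by $u$, $A^*$ for the $\gamma$-adjoint of an operator $A$, and $\Gamma$ for the $\gamma$-orthogonal complement of $e$. Thus $L_u^*=L_u$ and $J=\Gamma\oplus\R e$.
\end{definition}

Let $f:M\to\R^n$ be a centro-affine hypersurface immersion, i.e., one that is transversal to the position vector. We identify tangent vectors with their images under $f_*$, so that the trivial bundle $M\times\R^n$ splits as $TM\oplus\R f$. Its flat connection $D$ defines $\nabla$ and $h$ by
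\begin{equation} \label{gauss}
D_XY=\nabla_XY-h(X,Y)f,\qquad D_Xf=X.
\end{equation}
Assume that $h$ is non-degenerate, and put $K=\nabla-\hat\nabla$. We recall two standard facts \cite{NS}. First, $C$ is totally symmetric and $C(X,Y,Z)=-2h(K(X,Y),Z)$. Second, $f$ is a proper affine hypersphere centered at the origin if and only if $\tr K(X,\cdot)=0$ for all $X$. In that case, for connected $M$, the Blaschke connection is $\nabla$ and the Blaschke metric is a constant multiple of $h$. Hence both normalizations give the same notion of parallel cubic form, and the same notion of {\sl affine completeness}, i.e., geodesic completeness of the metric.

On $TM\oplus\R f$ we define a multiplication with unit $f$, a bilinear form, and a connection by
\begin{align*}
X\bullet Y&=K(X,Y)-h(X,Y)f,\\
\gamma(X+af,Y+bf)&=h(X,Y)-ab,\\
\hat D_X(Y+bf)&=\hat\nabla_XY+(Xb)f.
\end{align*}
Let $(J_\xi,\gamma_\xi)$ be the resulting structure on the fiber $\R^n$ over $\xi\in M$. The construction commutes with linear automorphisms of $\R^n$.

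\begin{lemma} \label{bundle}
Each $(J_\xi,\gamma_\xi)$ is a normalized algebra with unit $f(\xi)$ and with $\Gamma=T_\xi M$. Both $f$ and $\gamma$ are $\hat D$-parallel, and
\begin{gather}
D_X=\hat D_X+L_X, \label{split}\\
(D_X\gamma)(v,w)=-2\gamma(X\bullet v,w). \label{dgamma}
\end{gather}
The cubic form is parallel if and only if $\bullet$ is $\hat D$-parallel. The immersion is a proper affine hypersphere centered at the origin if and only if $\tr L_X=0$ for all tangent vectors $X$.
\end{lemma}

\begin{proof}
The trilinear form $\gamma(u\bullet v,w)$ equals $-\frac12C$ on tangent vectors. If one of its arguments is $f$, then it equals $\gamma$ evaluated on the other two. Hence it is symmetric. The relations $\hat Df=0$ and $\hat D\gamma=0$ are clear, \eqref{split} restates \eqref{gauss}, and \eqref{dgamma} follows because $L_X$ is self-adjoint. Since $h$ and $f$ are parallel, $\bullet$ is parallel exactly when $K$ is, that is, when $C$ is. Finally, $\tr L_X=\tr K(X,\cdot)$.
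\end{proof}

\section{Jordan algebras} \label{sec_alg}

This section supplies all the algebra needed for the correspondence. A commutative algebra is a {\sl Jordan algebra} if $[L_x,L_{x^2}]=0$ for all $x$.

\subsection{Derivations}

Let $(J,\gamma)$ be a normalized algebra, and let $\mathfrak k$ be the Lie algebra of its skew-adjoint derivations. Every $A\in\mathfrak k$ satisfies $[A,L_u]=L_{Au}$ and $Ae=0$, and hence maps $J$ into $\Gamma$.

\begin{lemma} \label{jordan}
$J$ is a Jordan algebra if and only if $[L_u,L_v]\in\mathfrak k$ for all $u,v\in\Gamma$, or equivalently, for all $u,v\in J$.
\end{lemma}

\begin{proof}
The last two conditions agree because $L_e=I$. For a skew-adjoint operator $A$, the expression
\begin{multline*}
\gamma\big(Ax\bullet y+x\bullet Ay-A(x\bullet y),z\big)\\
=\gamma(Ax,y\bullet z)+\gamma(Ay,z\bullet x)+\gamma(Az,x\bullet y)
\end{multline*}
is symmetric in $x,y,z$. So $A$ is a derivation if and only if $\gamma(Ax,x^2)=0$ for all $x$. Now $[L_u,L_v]$ is skew-adjoint, and
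\[ \gamma([L_u,L_v]x,x^2)=\gamma(v\bullet x,u\bullet x^2)-\gamma(u\bullet x,v\bullet x^2)=\gamma([L_x,L_{x^2}]u,v). \]
As $\gamma$ is non-degenerate, the lemma follows.
\end{proof}

For a normalized Jordan algebra, the space
\[ \mathfrak g=\{L_u\,|\,u\in\Gamma\}\oplus\mathfrak k \]
is therefore a Lie algebra. Let $G\subset GL(n,\R)$ be the connected, not necessarily closed, Lie subgroup with this Lie algebra. Since $\mathfrak g^*=\mathfrak g$, the map $\theta(g)=(g^*)^{-1}$ is an involutive automorphism of $G$.

\subsection{Invertible elements}

Let $J$ be a unital Jordan algebra. Put
\[ P_x=2L_x^2-L_{x^2},\qquad x\bx y=L_{x\bullet y}+[L_x,L_y],\qquad \omega(x)=|\det P_x|^{1/2}, \]
and note that $(x\bx y)x=P_xy$. We call $x$ {\sl invertible} if $\det P_x\neq0$, and then set $x^{-1}=P_x^{-1}x$. This is one of the usual equivalent definitions \cite[Theorem III.12]{Koecher}. Let $\Y$ be the connected component of $e$ in the open set of invertible elements.

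\begin{lemma} \label{cone}
Let $(J,\gamma)$ be a normalized Jordan algebra. Then $\Y=\R_{++}Ge$, and for $\lambda>0$, $g\in G$ we have
\begin{equation} \label{onorbit}
(\lambda ge)^{-1}=\lambda^{-1}\theta(g)e,\qquad \omega(\lambda ge)=\lambda^n\det g.
\end{equation}
\end{lemma}

\begin{proof}
We claim that for all $A\in\mathfrak g$
\begin{equation} \label{triple}
[A,x\bx y]=(Ax)\bx y-x\bx(A^*y).
\end{equation}
For $A\in\mathfrak k$ this is the Leibniz rule. For $A=L_u$, Lemma \ref{jordan} gives $[L_u,[L_x,L_y]]=L_{y\bullet(x\bullet u)-x\bullet(y\bullet u)}$. The two sides of \eqref{triple} thus differ by
\[ [L_u,L_{x\bullet y}]+[L_x,L_{y\bullet u}]+[L_y,L_{u\bullet x}], \]
which vanishes by polarization of the Jordan identity.

Exponentiating \eqref{triple} gives $g(x\bx y)g^{-1}=(gx)\bx(\theta(g)y)$ for $g\in G$. Applying both sides to $gx$, we get $gP_xy=P_{gx}\theta(g)y$, that is, $P_{gx}=gP_xg^*$. In particular $P_{\lambda ge}=\lambda^2gg^*$, which yields \eqref{onorbit}.

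It also follows that the connected group $\R_{++}\times G$ preserves invertibility, and hence acts on $\Y$. The tangent space at $x\in\Y$ to the orbit of $x$ is $(\R I+\mathfrak g)x$. It contains $(x\bx y)x=P_xy$ for every $y$, so it equals $J$. Thus all orbits in the connected set $\Y$ are open, and there is only one.
\end{proof}

\section{The correspondence} \label{sec_corr}

We now pass from immersions to algebras and back, and then single out the affine hyperspheres.

\subsection{From immersions to algebras}

\begin{lemma} \label{forward}
Let $f:M\to\R^n$ be a connected non-degenerate centro-affine hypersurface immersion with parallel cubic form. Fix $o\in M$ and put $(J,\gamma)=(J_o,\gamma_o)$, $e=f(o)$. Then $J$ is a Jordan algebra, every $(J_\xi,\gamma_\xi)$ is isomorphic to $(J,\gamma)$, and $f(M)\subset Ge$.
\end{lemma}

\begin{proof}
By Lemma \ref{bundle}, each $\hat D_X$ is a derivation of the algebra of sections of $M\times\R^n$. In particular, $[\hat D_X,L_Y]=L_{\hat\nabla_XY}$. For coordinate vector fields $X,Y$ we have $\hat\nabla_XY=\hat\nabla_YX$, so \eqref{split} gives
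\[ 0=[D_X,D_Y]=[\hat D_X,\hat D_Y]+[L_X,L_Y]. \]
Since a commutator of derivations is a derivation, so is $[L_X,L_Y]$. By Lemma \ref{jordan}, $J$ is a Jordan algebra.

Let $c(t)$ be any path in $M$ with $c(0)=o$, and let $g(t)\in GL(n,\R)$ be the parallel transport of $\hat D$ along it. As $\bullet$, $\gamma$, $f$ are parallel, $g(t)$ is an isomorphism from $(J,\gamma)$ to $(J_{c(t)},\gamma_{c(t)})$ with $g(t)e=f(c(t))$. Hence $u(t)=g(t)^{-1}\dot c(t)$ lies in $\Gamma$. For fixed $v\in J$, we apply \eqref{split} to the parallel section $g(t)v$ and obtain
\[ \dot gv=(gu)\bullet_{c(t)}(gv)=g(u\bullet_ov). \]
So $\dot g=gL_{u(t)}$ and $g(0)=I$, with $L_{u(t)}\in\mathfrak g$. Such an equation can be solved within the Lie group $G$ on the whole parameter interval \cite[Section II.3]{KN}. By uniqueness $g(t)\in G$, and therefore $f(c(t))\in Ge$.
\end{proof}

\subsection{From algebras to immersions}

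In this subsection $(J,\gamma)$ is an arbitrary normalized Jordan algebra. The orbit $\bar M=Ge$, with its manifold structure as a homogeneous space of $G$, is a connected injectively immersed submanifold of $\R^n$.

\begin{lemma} \label{orbit}
$\bar M$ is a non-degenerate centro-affine hypersurface with parallel cubic form, and its algebra $(J_e,\gamma_e)$ at the point $e$ equals $(J,\gamma)$. It is affine complete, and it is a symmetric space whose symmetry at $e$ is $x\mapsto x^{-1}$.
\end{lemma}

\begin{proof}
Since $G$ acts linearly and transitively, it suffices to check each property at $e$. The tangent space there is $\mathfrak ge=\Gamma$, so $\bar M$ is a centro-affine hypersurface. For $u\in\Gamma$ put
\[ g_t=\exp(tL_u),\qquad c(t)=g_te. \]
Then $\dot c(t)=g_tu$ and $\ddot c(0)=u^2$. By \eqref{gauss} we have $u^2+h(u,u)e\in\Gamma$, whence $h(u,u)=\gamma(u^2,e)=\gamma(u,u)$. Thus $\bar M$ is non-degenerate and $\gamma_e=\gamma$.

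As a linear symmetry of $\bar M$, the map $g_t$ is an isomorphism from $(J_e,\gamma_e)$ to $(J_{c(t)},\gamma_{c(t)})$. So $\gamma_{c(t)}(v,w)=\gamma(g_{-t}v,g_{-t}w)$, and the derivative of this function at $t=0$ is $-2\gamma(u\bullet v,w)$. By \eqref{dgamma} the same derivative equals $-2\gamma(u\bullet_ev,w)$. Since $J_e$ and $J$ also have the same unit, they coincide.

Consequently, for every $v\in J$,
\[ \frac{d}{dt}\,g_tv=g_t(u\bullet v)=\dot c(t)\bullet_{c(t)}g_tv. \]
By \eqref{split} this says that $g_t$ is the parallel transport of $\hat D$ along $c$. It preserves the multiplication, so the $\hat D$-derivative of the multiplication in the arbitrary direction $u$ vanishes. By Lemma \ref{bundle} the cubic form is parallel. Moreover, $\dot c=g_tu$ is parallel along $c$. Hence $c$ is the geodesic of $h$ with initial velocity $u$, and it is defined for all $t\in\R$.

By \eqref{onorbit} the inversion $\iota$ acts on $\bar M$ by $ge\mapsto\theta(g)e$. It is thus an involutive diffeomorphism with $\iota\circ g=\theta(g)\circ\iota$, and it takes $c(t)$ to $c(-t)$. Its differential at $e$ is $-I$, so it preserves $h$ at $e$, and by equivariance everywhere.
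\end{proof}

Define a 1-form $\zeta$ on $\Y$ by
\[ \zeta_x(u)=-\gamma(u,x^{-1}). \]
Let $\pi(x)=\omega(x)^{-1/n}x$ be the radial projection of $\Y$ onto the hypersurface $S=\{x\in\Y\,|\,\det P_x=1\}$.

\begin{theorem} \label{converse}
The form $\zeta$ is closed, and the maximal integral manifolds of its kernel are the sets $\lambda\bar M$, $\lambda>0$. Each of them is a non-degenerate centro-affine hypersurface with parallel cubic form, is homogeneous, symmetric and affine complete, and has conic hull $\Y$. The projection $\pi$ makes it a covering of $S$ with mutually homothetic sheets.
\end{theorem}

\begin{proof}
At $x=\lambda ge$, relation \eqref{onorbit} gives $\zeta_x(\lambda gv)=-\gamma(v,e)$. Hence $\zeta_x(x)=1$ and $\ker\zeta_x=g\Gamma=T_x(\lambda\bar M)$. The local diffeomorphism
\[ \R_{++}\times\bar M\to\Y,\qquad(\lambda,y)\mapsto\lambda y, \]
is surjective by Lemma \ref{cone}, and we have just seen that it pulls $\zeta$ back to $d\log\lambda$. So $\zeta$ is closed. The sets $\lambda\bar M$ are the orbits of $G$ in $\Y$. They partition $\Y$ into connected integral hypersurfaces, and are therefore the maximal ones. They inherit the properties in Lemma \ref{orbit} from $\bar M$.

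It suffices to prove the last claim for $\bar M$. The map $\pi|_{\bar M}$ is a surjective local diffeomorphism. Let $U\subset\bar M$ be a connected open set on which it is injective. Orbits are equal or disjoint, so the preimage of $\pi(U)$ in $\bar M$ is the disjoint union of the sets $\lambda U$ with $\lambda\bar M=\bar M$. Each such homothety commutes with $G$ and is hence a diffeomorphism of $\bar M$. Thus $\pi(U)$ is evenly covered, with sheets $\lambda U$.
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{main}
Let $f:M\to\R^n$ be a connected non-degenerate centro-affine hypersurface immersion with parallel cubic form, and let $o\in M$. There is exactly one normalized Jordan algebra $(J,\gamma)$ on $\R^n$ with unit $f(o)$ such that $f$ maps into $\Y$ and is tangent to $\ker\zeta$. Moreover, $f$ is the composition of a local diffeomorphism $M\to\bar M$ with the inclusion $\bar f:\bar M\to\R^n$. This extension $\bar f$ is an injective, homogeneous, symmetric, affine complete, non-degenerate centro-affine immersion with parallel cubic form. It is tangent to $\ker\zeta$, and its image has conic hull $\Y$.
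\end{theorem}

\begin{proof}
Take $(J,\gamma)=(J_o,\gamma_o)$. By Lemma \ref{forward} and Theorem \ref{converse}, $f$ maps into the leaf $\bar M$ of $\ker\zeta$, and this leaf has the stated properties. A smooth map with values in a leaf is smooth as a map to the leaf \cite[Theorem 1.62]{Warner}. Since the dimensions agree, $M\to\bar M$ is a local diffeomorphism. If a second pair has the required properties, then $f$ factors in the same way through its leaf through $f(o)$. By Lemma \ref{orbit} that pair equals $(J_o,\gamma_o)$.
\end{proof}

\subsection{Affine hyperspheres}

A real Jordan algebra is {\sl semi-simple} if the form $\tau(u,v)=\tr L_{u\bullet v}$ is non-degenerate. By an {\sl $\omega$-domain} we mean a connected component of the set of invertible elements of such an algebra, equipped with the function $\omega$ up to a positive factor. This agrees with Koecher's axiomatic notion \cite[Chapter VI]{Koecher}. The second half of the next theorem uses two standard facts.

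\begin{itemize}
\item[(A)] A semi-simple Jordan algebra has a unit, and $\tau$ is a trace form on it \cite[Theorem III.9, Lemma III.4]{Koecher}.
\item[(B)] If $a$ is invertible in a semi-simple Jordan algebra, then the {\sl mutation} $(x,y)\mapsto(x\bx a^{-1})y$ is a semi-simple Jordan multiplication with unit $a$ and quadratic operators $P_xP_a^{-1}$ \cite[pp.~76--78]{Koecher}. In particular, it changes $\omega$ only by a constant factor.
\end{itemize}

\begin{theorem} \label{spheres}
A connected proper affine hypersphere centered at the origin and with parallel cubic form lies in a level surface of $\omega$ in some $\omega$-domain.

Conversely, each level surface $\omega=\mathrm{const}>0$ in an $\omega$-domain is such a hypersphere. It is homogeneous, symmetric, affine complete and Euclidean complete, meets every ray of the domain once, and is asymptotic to the boundary. Its affine metric is proportional to the restriction of the Hessian of $\log\omega$.
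\end{theorem}

\begin{proof}
Given a hypersphere, take $(J,\gamma)$ from Theorem \ref{main}. By Lemma \ref{bundle} we have $\tr L_u=0$ for $u\in\Gamma$, while $\tr L_e=n$. Hence $\tr L_u=-n\gamma(u,e)$ for all $u$. So $\tau=-n\gamma$, and $J$ is semi-simple. Given instead an $\omega$-domain, we may assume by (B) that it contains the unit. By (A), the form $\gamma=-\tau/n$ makes $J$ a normalized algebra, and again $\tr L_u=\tau(u,e)=0$ for $u\in\Gamma$.

In both situations $\bar M$ is a hypersphere centered at the origin, by Lemmas \ref{bundle} and \ref{orbit} and homogeneity. Skew-adjoint operators are traceless, so $G\subset SL(n,\R)$, and \eqref{onorbit} becomes $\omega(\lambda ge)=\lambda^n$. Therefore
\begin{equation} \label{level}
\lambda\bar M=\{x\in\Y\,|\,\omega(x)=\lambda^n\},\qquad (d\log\omega)_x(u)=n\zeta_x(u)=\tau(u,x^{-1}).
\end{equation}
Theorems \ref{converse} and \ref{main} thus apply to the level surfaces. The function $\omega$ is continuous, homogeneous of degree $n$, and zero on $\partial\Y$. So each level surface meets every ray of $\Y$ once, is asymptotic to $\partial\Y$, and is closed in $\R^n$, hence Euclidean complete. Finally, differentiating $\zeta(Y)=0$ for a tangent field $Y$ gives $(D_X\zeta)(Y)=-\zeta(D_XY)=h(X,Y)$ by \eqref{gauss}. By \eqref{level} this is the last claim.
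\end{proof}

\section{Classification} \label{sec_class}

It remains to insert the known list of simple Jordan algebras, which \cite{H} and \cite{Li} also take from the literature. We use the following facts.

\begin{itemize}
\item[(C)] A real semi-simple Jordan algebra is a direct sum of simple ideals. The center $\{z\,|\,[L_z,L_u]=0\ \forall u\}$ of a simple one is a field $\K=\R$ or $\mathbb C$, over which the algebra is central simple. The underlying spaces $V$ of the simple algebras and their generic norms $N:V\to\K$ are, up to linear isomorphism and a constant factor in $N$, exactly those in the table below. See \cite[Chapter III]{Koecher} and \cite{Jacobson}.
\item[(D)] In a central simple algebra of dimension $d$ over $\K$ we have $\det_{\K}P_x=N(x)^{2d/r}$, where $r=\deg N$. This is \cite[Proposition III.4.2]{FK} in the Euclidean case. Being a polynomial identity, it passes to complexifications and to their real forms, and every complex simple Jordan algebra has a Euclidean real form \cite[Section VIII.5]{FK}.
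\end{itemize}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\K$ & $V$ & range & $d$ & $N(x)$ & $r$ \\
\hline\hline
$\R,\mathbb C$ & $\K$ & & $1$ & $x$ & $1$ \\
$\R,\mathbb C$ & $\K^m$ & $m\geq3$ & $m$ & $x^TQx$ & $2$ \\
$\R,\mathbb C$ & $S_m(\K)$ & $m\geq3$ & $m(m+1)/2$ & $\det x$ & $m$ \\
$\R,\mathbb C$ & $M_m(\K)$ & $m\geq3$ & $m^2$ & $\det x$ & $m$ \\
$\R,\mathbb C$ & $A_{2m}(\K)$ & $m\geq3$ & $m(2m-1)$ & $\pf x$ & $m$ \\
$\R,\mathbb C$ & $H_3(O,\K)$ & & $27$ & $\det x$ & $3$ \\
\hline
$\R$ & $H_m(\mathbb C)$ & $m\geq3$ & $m^2$ & $\det x$ & $m$ \\
$\R$ & $H_m(\mathbb H)$ & $m\geq3$ & $m(2m-1)$ & Moore determinant & $m$ \\
$\R$ & $M_m(\mathbb H)$ & $m\geq2$ & $4m^2$ & $\det\tilde x$ & $2m$ \\
$\R$ & $SH_m(\mathbb H)$ & $m\geq2$ & $m(2m+1)$ & $\det\tilde x$ & $2m$ \\
$\R$ & $H_3(\mathbb O)$ & & $27$ & $\det x$ & $3$ \\
\hline
\end{tabular}
\end{center}

The letters $S,M,A,H,SH$ denote symmetric, arbitrary, skew-symmetric, Hermitian and skew-Hermitian matrices. Further, $Q$ is a non-degenerate symmetric matrix, $\mathbb O$ and $O$ are the octonions and the split octonions, and $\tilde x$ is the complex $2m\times2m$ matrix representing a quaternionic matrix $x$. The square of the Moore determinant is $\det\tilde x$.

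Let $\R^n=V_1\oplus\dots\oplus V_s$ be a sum of spaces from the table, with data $\K_k,N_k,r_k$, and put $n_k=\dim_\R V_k$. In the direct sum of the corresponding algebras the operators $P_x$ are block-diagonal, and $\det_\R=|\det_{\mathbb C}|^2$ on the complex blocks. So (D) gives, in all cases at once,
\begin{equation} \label{omega}
\omega(x)=\mathrm{const}\cdot\prod_{k=1}^s|N_k(x_k)|^{n_k/r_k}.
\end{equation}

\begin{theorem}
Up to a linear isomorphism, the connected non-degenerate centro-affine hypersurfaces with parallel cubic form and semi-simple Jordan algebra are exactly those which lie in a set $\{\prod_kN_k(x_k)\neq0\}$ and are locally level surfaces of a function
\[ \Phi(x)=\sum_{k=1}^s\re\big(c_k\log N_k(x_k)\big),\qquad c_k\in\K_k\setminus\{0\},\quad \nu=\sum_{k=1}^sr_k\re c_k\neq0. \]
One may always take $\nu=1$.
\end{theorem}

\begin{proof}
Let $J$ be semi-simple, and write a non-degenerate trace form on $J$ as $\gamma(u,v)=-\tau(Zu,v)$ with $Z$ invertible. Each $L_u$ is self-adjoint for both $\gamma$ and $\tau$, and hence commutes with $Z$. Thus $Zu=ZL_ue=L_{Ze}u$, and $Ze$ is central. By (C), $Z$ acts on $V_k$ as a scalar $z_k\in\K_k\setminus\{0\}$. Conversely, any such scalars define a non-degenerate trace form. Put $c_k=n_kz_k/r_k$. By \eqref{level} and \eqref{omega} we have on $\Y$
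\[ -\gamma(u,x^{-1})=\tau(Zu,x^{-1})=(d\log\omega)_x(Zu)=d\Phi_x(u), \]
and $-\gamma(e,e)=\tr Z=\nu$. Theorem \ref{main} now gives one direction, with $\nu=1$.

For the other, scale $\Phi$ so that $\nu=1$. By (B) we may assume that a given point of the hypersurface is the unit, because mutation respects the direct sum and the scalars $\K_k$. Then $d\Phi=\zeta$ for the form $\gamma$ given by $z_k=r_kc_k/n_k$, and Lemma \ref{orbit} and Theorem \ref{converse} apply.
\end{proof}

\begin{theorem}
Up to a linear isomorphism, the connected proper affine hyperspheres centered at the origin and with parallel cubic form are exactly the connected hypersurfaces immersed in the Calabi products
\[ \Big\{\sum_{k=1}^s\exp(t_k)\,x_k\ \Big|\ x_k\in\Sigma_k,\ \sum_{k=1}^sn_kt_k=0\Big\}, \]
where $\Sigma_k\subset V_k$ is a connected component of a level set $|N_k|=\mathrm{const}>0$. Each $\Sigma_k$ is itself such a hypersphere, or a point if $V_k=\R$.
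\end{theorem}

\begin{proof}
By (C) and \eqref{omega}, the $\omega$-domains are the products of the cones $\R_{++}\Sigma_k$. The $k$-th factor in \eqref{omega} is homogeneous of degree $n_k$, so the level surfaces of $\omega$ in these domains are the displayed sets. Now apply Theorem \ref{spheres} to $\R^n$ and to each $V_k$ with $n_k\geq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNS} N.~Bokan, K.~Nomizu, U.~Simon. Affine hypersurfaces with parallel cubic forms. {\em T\^ohoku Math. J.} 42:101--108, 1990.

\bibitem{CHM} X.~Cheng, Z.~Hu, M.~Moruz. Classification of the locally strongly convex centroaffine hypersurfaces with parallel cubic form. arXiv:1701.03899, 2017.

\bibitem{Esch} J.-H.~Eschenburg. Parallelity and extrinsic homogeneity. {\em Math. Z.} 229:339--347, 1998.

\bibitem{FK} J.~Faraut, A.~Kor\'anyi. {\em Analysis on Symmetric Cones}. Oxford University Press, 1994.

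\bibitem{Fox} D.~J.~F.~Fox. Sectional nonassociativity of metrized algebras. arXiv:2211.01073, 2022.

\bibitem{H} R.~Hildebrand. Centro-affine hypersurface immersions with parallel cubic form. {\em Beitr. Algebra Geom.} 56:593--640, 2015. arXiv:1208.1155.

\bibitem{H2} R.~Hildebrand. Hessian potentials with parallel derivatives. arXiv:1303.7366, 2013.

\bibitem{H3} R.~Hildebrand. Graph immersions with parallel cubic form. arXiv:1302.1434, 2013.

\bibitem{HLV} Z.~Hu, H.~Li, L.~Vrancken. Locally strongly convex affine hypersurfaces with parallel cubic form. {\em J. Differential Geom.} 87:239--307, 2011.

\bibitem{Jacobson} N.~Jacobson. {\em Structure and Representations of Jordan Algebras}. AMS Colloquium Publications 39, 1968.

\bibitem{KN} S.~Kobayashi, K.~Nomizu. {\em Foundations of Differential Geometry}, Vol.~I. Interscience, 1963.

\bibitem{Koecher} M.~Koecher. {\em The Minnesota Notes on Jordan Algebras and Their Applications}. Lecture Notes in Mathematics 1710, Springer, 1999.

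\bibitem{Li} X.~Li. A classification theorem of nondegenerate equiaffine symmetric hypersurfaces. arXiv:1408.5947, 2014.

\bibitem{MS} A.~Mizuhara, H.~Shima. Invariant projectively flat connections and its applications. {\em Lobachevskii J. Math.} 4:99--107, 1999.

\bibitem{Naitoh} H.~Naitoh. Parallel submanifolds of complex space forms I, II. {\em Nagoya Math. J.} 90:85--117 and 91:119--149, 1983.

\bibitem{NS} K.~Nomizu, T.~Sasaki. {\em Affine Differential Geometry}. Cambridge University Press, 1994.

\bibitem{Str} W.~Str\"ubing. Symmetric submanifolds of Riemannian manifolds. {\em Math. Ann.} 245:37--44, 1979.

\bibitem{Warner} F.~W.~Warner. {\em Foundations of Differentiable Manifolds and Lie Groups}. Springer, 1983.

\end{thebibliography}

\end{document}
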